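# The minimal free resolution of a general rational space curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded Betti numbers of a general smooth rational curve of every degree $d\ge 3$ in $\mathbb P^3$. For $d\ne 5$ they are the smallest numbers compatible with the Hilbert function. In particular, the ideal has the expected number of generators. The quintic is the only exception.

## Introduction

In 1981, A. Hirschowitz [H] computed the Hilbert function of a general rational space curve. The minimal resolution conjecture for these curves predicts that *no summand occurs in two consecutive terms of the minimal free resolution*. Its first part, the ideal generation conjecture, predicts the number of equations.

Idà solved the generation problem for general unions of lines [I1] and treated rational curves of low degree [I2]. Ballico's preprint [B] obtains the expected resolution for general nonspecial space curves of large degree, leaving aside finitely many pairs of degree and genus. To our knowledge, the exceptions have not been determined, even in genus zero. We settle the rational case in every degree, independently of those three papers.

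Set
$$\begin{aligned}
\chi_0(k,d)&=\tbinom{k+3}{3}-kd-1, & \chi_1(k,d)&=\tfrac12k(k+2)(k+3)-(3k-1)d-3,\\
\chi_3(k,d)&=\tbinom{k+2}{3}-(k-1)d-1, & \chi_2(k,d)&=\tfrac12k(k+1)(k+3)-(3k-2)d-3.
\end{aligned}$$

**Theorem 0.1.** *Let $C\subset\mathbb P^3$ be a general smooth rational curve of degree $d\ge3$, and let $k$ be the least positive integer with $\chi_0(k,d)>0$. If $d\ne5$, the minimal free resolution of $I_C$ over $S=\mathbb C[x_0,\dots,x_3]$ has terms*
$$F_i=S(-k-i)^{\max(\chi_i,0)}\oplus S(-k-i-1)^{\max(-\chi_{i+1},0)},\qquad i=0,1,2,$$
*where $\chi_i=\chi_i(k,d)$. If $d=5$, the ideal has an unexpected quartic generator.*

As in [I1], [HS] and [B], the problem translates into one about differential forms.

**Theorem 0.2.** (Maximal rank for differential forms.) *With the same notation, let $d\ne5$ and $p\in\{1,2\}$. Then $H^0$ or $H^1$ of $\Omega^p(p+k)\otimes\mathcal I_C$ vanishes.*

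We use the Horace method with embedded points, due to Hartshorne and Hirschowitz [HH], [H]. This requires:

1. Moving part of the curve into a smooth quadric $Q$, so that the residual scheme is of the same kind as the original one.
2. Solving an interpolation problem for a bundle of rank three on $Q$.

We move lines into both rulings, in a proportion that keeps the bundle in item 2 essentially semistable. Their crossings leave a large grid of embedded points, which the following result absorbs at the next stage. An *$A\times B$ grid* is a product of sets of cardinalities $A$ and $B$ in $Q=\mathbb P^1\times\mathbb P^1$.

**Theorem 0.3.** (Grids.) *Let $p\in\{1,2\}$ and $1\le x\le y\le 2x+p$. Let $\Sigma\subset Q$ consist of a subset of an $(x-p+1)\times(y-p+1)$ grid and any number of general points. Then $H^0$ or $H^1$ of $\Omega^p(p)|_Q(x,y)\otimes\mathcal I_\Sigma$ vanishes.*

Section 2 turns item 1 into numerical rules. Section 3 applies them uniformly when $k\ge40$. Section 4 gives explicit degenerations for $k\le39$, whose verification needs only integer arithmetic. Section 5 treats the initial cases.

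We work over $\mathbb C$. Throughout, $M=\Omega_{\mathbb P^3}(1)$ and $E=\bigwedge^pM$, with $p\in\{1,2\}$.

## 1. Differential forms and grids

### 1.1. Basic facts

**Fact 1.1** ([H]). *For a general smooth rational curve $C\subset\mathbb P^3$ and every $k\ge0$, either $H^0(\mathcal I_C(k))$ or $H^1(\mathcal I_C(k))$ vanishes.*

**Fact 1.2.** *A general disjoint union of smooth rational curves, none of them a conic, meets $Q$ in general points.*

Indeed, a general rational curve of degree $r\ne2$ has normal bundle $N=\mathcal O_{\mathbb P^1}(2r-1)^2$ [GS], [EV]. So $N\otimes\mathcal O_{\mathbb P^3}(-2)$ has no cohomology, and $C\mapsto C\cap Q$ is generically étale; compare [P].

A *forest* is a nodal curve whose connected components have arithmetic genus zero.

**Fact 1.3** (compare [HH]). *Let $T$ be a forest. Let $f:T\to\mathbb P^3$ be an embedding, except that some pairs of smooth points are identified to form nodes. The union of $f(T)$ with the first infinitesimal neighborhoods of these nodes is a flat limit of embedded copies of $T$. An embedded forest can be smoothed.*

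For the first assertion, deform the four sections of the very ample bundle $f^*\mathcal O(1)$ to general ones, which embed $T$. Near one of the nodes, the moving branches have ideals $(z_2,z_3)$ and $(z_1,z_3-c(t))$ in suitable coordinates. Their union tends to
$$(z_1z_2,\ z_1z_3,\ z_2z_3,\ z_3^2).\tag{1.1}$$
The second assertion holds because $H^1(T_{\mathbb P^3}|_T)=0$.

**Fact 1.4.** *If $\mathcal I_X$ is $k$-regular, then $H^1(E(k)\otimes\mathcal I_X)=0$.*

This follows because $E$ is locally free and $1$-regular.

Let $X$ be a disjoint union of a forest of degree $d$ and some points, with $c$ connected components in all. For $k\ge1$, the bundle $E(k)$ is globally generated and has no higher cohomology. Hence
$$h^0(E(k)\otimes\mathcal I_X)-h^1(E(k)\otimes\mathcal I_X)=\chi(E(k)\otimes\mathcal I_X)=\chi_p(k,d)-3(c-1).\tag{1.2}$$
We say that $X$ has *maximal rank at level $k$* if one of these two cohomology groups vanishes.

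*Proof that Theorem 0.2 implies Theorem 0.1.* By Fact 1.1, $I_C$ begins in degree $k$ and is $(k+1)$-regular. Its projective dimension is at most two. The Koszul complex gives
$$\operatorname{Tor}_i(I_C,\mathbb C)_{k+i}=H^0(\textstyle\bigwedge^iM(k)\otimes\mathcal I_C),\qquad \operatorname{Tor}_{i-1}(I_C,\mathbb C)_{k+i}=H^1(\bigwedge^iM(k)\otimes\mathcal I_C).$$
The dimensions differ by $\chi_i$. One of the groups vanishes, by Fact 1.1 if $i=0,3$ and by Theorem 0.2 if $i=1,2$.

A rational quintic is given by a four-dimensional space $V$ of binary quintics in variables $z,w$. The requirements $zF,wF\in V$ put four linear conditions on a binary quartic $F$, so they have a nonzero solution. This gives a $4$-secant line, which lies on every cubic containing $C$. A quartic generator is therefore needed, although $\chi_1(3,5)=2>0$. ∎

### 1.2. Proof of Theorem 0.3

Choose affine coordinates $z,w$ in which the grid $D$ is given by $f(z)=g(w)=0$. We show that $H^1(E(x,y)\otimes\mathcal I_D)=0$, and that general points impose conditions of maximal rank on
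$$K=H^0(Q,E(x,y)\otimes\mathcal I_D).$$
The theorem follows by specializing general points to the vacant positions of $D$.

**Case 1: $p=1$.** The bundle $M|_Q$ has no cohomology. Regard its fiber at $(z,w)$ as the polynomials in $\langle1,Z,W,ZW\rangle$ that vanish at $(Z,W)=(z,w)$. The sections of $M(0,y)$ are
$$(W-w)(\alpha(w)+\beta(w)Z),\qquad \deg\alpha,\deg\beta<y.$$
Counting dimensions gives $H^1(M(0,y))=0$. The Koszul resolution of $\mathcal I_D$ now gives the required vanishing of $H^1$. It also shows that $K$ consists of the sections
$$f\cdot(W-w)(\alpha(w)+\beta(w)Z)+g\cdot(Z-z)(\gamma(z)+\delta(z)W),\tag{1.3}$$
where $\deg\gamma,\deg\delta<x$. Thus $\dim K=2x+2y$. For the sake of induction, allow $f,g$ in (1.3) to be arbitrary nonzero polynomials in $z,w$.

Take two points $(z_1,w_0)$ and $(z_2,w_0)$ where $fg\ne0$. If (1.3) vanishes at both, then setting $Z=z_i$ gives $\alpha(w_0)+z_i\beta(w_0)=0$. Vanishing at both points is therefore equivalent to
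$$\alpha(w_0)=\beta(w_0)=\gamma(z_i)=\delta(z_i)=0,\qquad i=1,2.$$
If $x\ge2$ and $y\ge1$, these six conditions are independent. They leave a space of the same form, with $(x,y)$ replaced by $(x-2,y-1)$. Symmetrically, two points can replace $(x,y)$ by $(x-1,y-2)$.

While $x+y\ge3$, subtract $2$ from the larger entry and $1$ from the other. This preserves the inequalities $y\le2x+1$ and $x\le2y+1$. Up to order, we end at $(0,0)$, $(0,1)$ or $(1,1)$. In the second case, evaluation at a general point is injective. In the third it is surjective, and another point kills its one-dimensional kernel.

**Case 2: $p=2$.** Here $E=T_{\mathbb P^3}(-2)$. By the Koszul resolution, $\mathcal I_D(x-2,y-2)$ has no cohomology and $H^1(\mathcal I_D(x-1,y-1))=0$. The Euler sequence gives the required vanishing of $H^1$, and
$$K=\mathbb C^4\otimes\Lambda,\qquad \Lambda=H^0(\mathcal I_D(x-1,y-1)),\qquad\dim\Lambda=x+y-1.$$
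A section vanishes at $P\in Q$ exactly when its value in $\mathbb C^4$ is a multiple of a vector $v_P$ representing $P$.

After division by $fg$, the elements of $\Lambda$ are the functions $\phi(z)+\psi(w)$, where $f\phi$ and $g\psi$ are polynomials of degrees less than $x$ and $y$. Choose general $z_0,\dots,z_{x-1}$ and $w_0,\dots,w_{y-1}$. The values $\phi(z_i)$ and $\psi(w_j)$ can be prescribed freely.

The four points $\{z_0,z_i\}\times\{w_j,w_l\}$ impose three conditions on $\Lambda$, namely
$$\phi(z_i)=\phi(z_0)=-\psi(w_j)=-\psi(w_l).$$
The four evaluations satisfy a relation with nonzero coefficients, while the four vectors $v_P$ are independent. So an element of $K$ that vanishes at these points has value $0\in\mathbb C^4$ at each. The points therefore impose twelve conditions, and replace $\Lambda$ by a subspace of codimension three. The same holds for $\{z_i,z_j\}\times\{w_0,w_l\}$.

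Use each $z_i$ and each $w_j$ of positive index at most once. Each rectangle then subtracts $(1,2)$ or $(2,1)$ from $(x,y)$. While $x+y\ge6$, subtract $2$ from the larger entry and $1$ from the other. Each entry remains positive and at most two more than twice the other. We arrive at $\mathbb C^4\otimes\Lambda'$, with $e=\dim\Lambda'\le4$.

Now $e$ general points $P_i$ impose $3e$ conditions. The remaining sections have arbitrary values $c_iv_{P_i}$ at these points. At a further general point $P$, the value is $\sum r_ic_iv_{P_i}$, with fixed $r_i\ne0$. Any four of the points are independent, so $P$ imposes $\min(e,3)$ conditions. At most one section survives, up to scalars, and another point kills it. ∎

## 2. Degenerations

### 2.1. Frames and states

Take integers $a\ge b\ge0$, $1\le m\le a+b$ and $0\le u\le a+b$. If $b=0$ or $u=0$, require $m=a+b$. A *frame of type $\tau=(a,b,u,m)$* is a union $Y\subset Q$ of $a$ *rows* from one ruling and $b$ *columns* from the other, listed in the order
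$$H_0,\ H_1,\dots,H_{a-1},\ V_1,\dots,V_{b-1},\ V_0.$$
We omit $m$ from the notation when $m=u$.

The lines in positions $2,\dots,m$ are *isolated*. The *joints* are the points where $H_0$ meets a nonisolated column, or where a nonisolated $V_0$ meets a nonisolated row. Let $G$ be the set of all other nodes of $Y$. Separating the branches at $G$ gives a forest with $m$ components, and
$$n(\tau):=|G|=ab-a-b+m.$$

The first $u$ lines are *marked*. A marked line is *tied* if it contains a point of $G$. Note that $H_0$ can be tied only if $m>a$.

The *size* of $\tau$ is $A\times B$, where
$$\begin{aligned}A&=a-1+[m>a]+[u>a],\\ B&=b-1+[m>1]+[\,u>1,\text{ or }u=1\text{ and }m>a\,].\end{aligned}\tag{2.1}$$
A bracket equals $1$ when its condition holds, and $0$ otherwise.

**Lemma 2.1.** *The set $G$, together with one suitable further point on each tied line, lies in a grid of size (2.1).*

*Proof.* The set $G$ meets $H_0$ only if $m>a$, and meets $V_0$ only if $m>1$. Put the points of the tied rows on one additional column. Put the points of the tied columns, which occur only if $u>a$, on one additional row. ∎

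We make two exceptions to (2.1). The size is $0\times0$ if $G$ is empty. It is also $0\times0$ for the type $(3,3,1)$, where $G$ consists of four noncoplanar points and no line is tied.

**Definition 2.2.** A *state* is a tuple $\mathcal S=(k;d,\ell;\tau)$, with $k\ge1$ and $\ell\ge0$, such that $r=d-\ell$ satisfies
$$r\ge1,\qquad r\ne2,\qquad\min(u,m)\le2r,\qquad u-m\le\ell.$$

A *realization* consists of a frame $Y$ of type $\tau$ and a curve $C$, transverse to $Q$ and missing the nodes of $Y$. The curve is the disjoint union of a smooth rational curve $R$ of degree $r$ and $\ell$ further lines. The first $\min(u,m)$ marked lines are *assigned* to $R$, and the other marked lines to distinct further lines. Each tied line must meet the component assigned to it.

The state is *good* if $C\cup G$ has maximal rank at level $k$ for some realization.

We also allow the empty frame, and identify with it any frame for which $G=\emptyset$. Thus $(k;d,0;\emptyset)$ is good exactly when a general rational curve of degree $d$ has maximal rank at level $k$. In accordance with (1.2), put
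$$\chi(\mathcal S)=\chi_p(k,d)-3\ell-3n(\tau).\tag{2.2}$$

### 2.2. Legal moves

A type $\tau=(a,b,u,m)$ defines a *move* between states
$$\mathcal S_0=(k;d,\ell;\tau_0)\ \longrightarrow\ \mathcal S=(k-2;\,d',\ell';\tau),\qquad d'=d-a-b,\quad\ell'=\ell+u-m.$$
The move is *legal* if the following rules hold.

- **(L1)** $a<k$ and $2a-b\le k+p$.
- **(L2)** The size of $\tau_0$, transposed if necessary, is at most $(k-b-p+1)\times(k-a-p+1)$ in each factor.
- **(L3)** $\chi(\mathcal S)$ lies between $0$ and $\chi(\mathcal S_0)$, inclusive.
- **(L4)** At most $2(d'-\ell')-\min(u,m)+\max(u-m,0)$ tied lines of $\tau_0$ are assigned to $R$. At most $\min(\ell,\ell')$ are assigned to the further lines.

**Theorem 2.3.** *If the move is legal and $\mathcal S$ is good, then $\mathcal S_0$ is good. If moreover $\ell=0$ and $\tau_0=\emptyset$, maximal rank at level $k$ holds for an embedded connected forest made of a smooth rational curve of degree $d'-\ell'$ and lines.*

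*Proof.* Take a realization $(C',Y)$ of $\mathcal S$ with maximal rank. By Fact 1.2, a small deformation makes $\Gamma=C'\cap Q$ general. The tied lines follow their points of $\Gamma$, and maximal rank persists.

The other marked lines can be moved without changing $G$. Move them through further points of $\Gamma$ on their assigned components. Then $U=C'\cap Y$ consists of one point on each marked line.

Let $T$ be obtained from $C'\cup Y$ by separating the branches at $G$. It is a forest of degree $d$, made of one principal connected component and $\ell$ further lines.

The bounds in (L4) count the points of $\Gamma\setminus U$ on the principal component, and the further lines that belong to $C'$. We can therefore choose distinct points of $\Gamma\setminus U$, one for each tied line of $\tau_0$, on the appropriate connected components of $T$. Let $Y_0$ be a general frame of type $\tau_0$ whose tied lines pass through these points, with its rulings chosen according to (L2). Let $G_0$ be its set of nodes other than joints, and put
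$$\Sigma=G_0\cup(\Gamma\setminus U).$$
If $\tau_0=(3,3,1)$, take instead four general points of $Q$ as $G_0$. A projectivity will carry them to the required position at the end of the proof.

Consider the sets formed by $G_0$, one point on each tied line, and a fixed number of other points of $Q$. They form an irreducible family, and $\Sigma$ is a general member because $\Gamma$ is general. By Lemma 2.1, (L1) and (L2), the family contains a set covered by Theorem 0.3, with $(x,y)=(k-a,k-b)$. So $H^0$ or $H^1$ of $E|_Q(x,y)\otimes\mathcal I_\Sigma$ vanishes. Its $H^2$ vanishes by the Euler sequence.

Let $X$ be the union of $C'\cup Y\cup G_0$ with the first infinitesimal neighborhoods of the points of $G$. By (1.1), its trace on $Q$ is $Y\cup\Sigma$ and its residual is $C'\cup G$. We obtain
$$0\to E(k-2)\otimes\mathcal I_{C'\cup G}\to E(k)\otimes\mathcal I_X\to E|_Q(x,y)\otimes\mathcal I_\Sigma\to0.$$
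The outer terms have Euler characteristics $\chi(\mathcal S)$ and $\chi(\mathcal S_0)-\chi(\mathcal S)$. By (L3), either both have $H^0=0$ or both have $H^1=0$. The same then holds for the middle term.

By Fact 1.3, deform $T$ to an embedded forest, and then smooth it. The points of $\Gamma\setminus U$ are transverse intersections with $Q$, so they move with the curve. Let the tied lines of $Y_0$, and hence $G_0$, follow them. A last small deformation makes the curve transverse to $Q$ and disjoint from the nodes of $Y_0$. Semicontinuity proves both assertions. ∎

## 3. Curves of large degree

In this section $\ell=0$ and $m=u$. Put
$$\kappa=k-p/3,\qquad\nu=\nu(k,d)=\chi_p(k,d)/3,\qquad j=\max(0,\lfloor-\nu\rfloor).$$
Call $(k,d)$ *admissible* if $-\kappa<\nu\le\kappa^2/9+7\kappa/2$. Call a type $(a,b,u)$ *standard for $(k,d)$* if
$$2a-b\le k+p,\qquad1\le u\le a,\qquad b+p<k/5+8,$$
$$ab-a-b+u=\nu(k-2,d-a-b)+j.\tag{3.1}$$
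A standard type has size at most $(a-1)\times(b+1)$, and its move leads to a state with $\chi=-3j$.

Set $t=\nu(k-2,d)+(\kappa-1)^2+j$. Equation (3.1) is equivalent to
$$u=u(a,b):=t-(\kappa-1-a)(\kappa-1-b).\tag{3.2}$$
Eliminating $d$ gives
$$t=\frac{(\kappa-3)^2}{3}+\frac23+\Big(1-\frac2\kappa\Big)\nu+j-\frac{c_p}{\kappa},\qquad c_1=\frac{92}{81},\quad c_2=\frac{52}{81}.\tag{3.3}$$
Since $\nu+j\ge-2/3$, an admissible pair satisfies
$$\frac{(\kappa-3)^2}{3}\le t\le\frac49\kappa^2+\frac{23}{18}\kappa-\frac{10}3.\tag{3.4}$$

**Lemma 3.1.** *Every admissible pair with $k\ge40$ has a standard type for which $(k-2,d-a-b)$ is admissible and $\nu'=\nu(k-2,d-a-b)$ is a nonnegative integer.*

*Proof.* The integers $s$ for which $\nu(k-2,d-s)$ is an integer form one class modulo $3$. For $s$ in this class, put
$$n(s)=\nu(k-2,d-s)+j=t-(\kappa-1)^2+(\kappa-2)s.$$
Whenever $a+b=s$, we have $n(s)=(a-1)(b-1)-1+u(a,b)$. Set
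$$b_0=\lceil(2s-k-p)/3\rceil,\quad a_0=s-b_0,\quad\xi=\kappa-1-a_0,\quad\eta=\kappa-1-b_0.$$
The inequality $2a-b\le k+p$ means $b\ge b_0$. Moreover, $\delta:=\eta-2\xi$ lies between $4p/3-1$ and $4p/3+1$. Replacing $s$ by $s-3$ replaces $(a_0,b_0)$ by $(a_0-1,b_0-2)$.

Choose the least $s$ in the class with $n(s)\ge0$ and $u(a_0,b_0)\ge1$. Both conditions hold when $0<\xi\le1$, so this $s$ exists and has $\xi>0$. Write $n=n(s)$. By (3.4),
$$s\ge\frac{5\kappa}9-\frac{13}6+\frac n{\kappa-2}.\tag{3.5}$$

Let $b$ be the least integer $\ge\max(0,b_0)$ for which $a=s-b$ satisfies $n\le(a-1)b$, that is, $u(a,b)\le a$. We check below that it exists. Then $u(a,b)\ge1$. This is clear if $b=b_0$. If $b=0$, then $n=0$ and $u=a$. Otherwise minimality gives $n>a(b-1)$, so $u>b$.

**Case 1: $n<3(\kappa-2)$.** Put $\lambda=n/(\kappa-2)$. The function
$$(5\kappa/9-19/6+\lambda)^2-4\lambda(\kappa-2)$$
decreases for $0\le\lambda\le3$, and is positive at $\lambda=3$ when $\kappa>39$. So (3.5) gives $4n\le(s-1)^2$.

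Also $s<k$ by (3.4), whence $b_0\le s/3$. Thus $b$ exists and is at most $\lfloor(s-1)/2\rfloor$. If $b\ge1$, then $(b-1)^2\le n<3k$, so $b+p<k/5+8$. Finally, $\nu'\le n<3(\kappa-2)$.

**Case 2: $n\ge3(\kappa-2)$.** Now $n(s-3)\ge0$. Minimality of $s$ gives $u(a_0-1,b_0-2)\le0$, that is,
$$t\le(\xi+1)(\eta+2).\tag{3.6}$$
It also gives $(a_0-2)(b_0-3)\ge1$. Since $3a_0\ge s+k-1$, it follows that $b_0\ge4$. Hence $2a_0\ge k+p-2+b_0\ge43$. By (3.6),
$$u(a_0-4,b_0+4)\le18-3\delta\le17<a_0-4.$$
So $b$ exists and is at most $b_0+4$.

Inequality (3.6) also gives $\eta\ge\sqrt{2t}-2+\delta/2$. With (3.4), this yields
$$b+p<0.184\,k+8.5<k/5+8.$$
In particular $b<a$, since $a\ge(k+3)/2-4$.

Since $\eta+2\ge2(\xi+1)$, we have $\xi+\eta+3\ge3\sqrt{t/2}$ by (3.6). Therefore
$$n\le t+(\kappa-1)(\kappa-3)-3(\kappa-2)\big(\sqrt{t/2}-1\big).$$
The right side decreases on the interval (3.4). Its value at the left endpoint gives, with $\kappa'=\kappa-2$,
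$$\nu'\le n\le0.1086\,\kappa'^2+3.56\,\kappa'\le\kappa'^2/9+7\kappa'/2.$$

It remains to check in both cases that $\nu'=n-j\ge0$. Suppose $j>0$. Then (3.3) gives $2\xi^2<t<(\kappa-3)^2/3+3$. So $a_0>0.59\,\kappa$ and $b\ge b_0\ge2a_0-k-p>4$. As $a\ge s/2$, we get $n\ge4(a-1)>\kappa>j$. ∎

**Lemma 3.2.** *Let $(a,b,u)$ be as in Lemma 3.1, and let $(a',b',u')$ be standard for $(k-2,d-a-b)$. The move defined by $(a',b',u')$ is legal when it follows the move defined by $(a,b,u)$.*

*Proof.* Rule (L1) is clear. Rule (L3) holds because the target has $\chi=0$. Rule (L4) holds because $u,u'<k$, while the degrees of all the curves exceed $k$.

For any standard type, (3.2) and the inequalities $u\le a$ and $2a-b\le k+p$ give
$$2(k-1-a)^2\ge t-\kappa+1.\tag{3.7}$$
For $k\ge40$, (3.4) and (3.7) imply $a<3k/5+1$. So $a+b'+p<4k/5+8.6<k+1$. By integrality,
$$a-1\le(k-2)-b'-p+1.$$

Next, $\nu'\ge(b-1)^2-\kappa$ and $\nu'\ge0$. Applying (3.3) and (3.7) at level $k-2$ gives
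$$2(k-3-a')^2\ge\frac{(\kappa-5)^2}3+0.94\big((b-1)^2-\kappa\big)-\kappa+3.$$
The right side exceeds $2b^2$ when $\kappa>39$ and $0\le b\le\kappa/5+7.2$. Hence $b+1\le k-3-a'\le(k-2)-a'-p+1$. This proves (L2). ∎

## 4. Curves of small degree

### 4.1. The tables

Call $(k,d)$ *critical* if $k\ge4$, $d\ge7$, and $d$ is either the largest integer with $\chi_p(k,d)\ge0$ or the smallest with $\chi_p(k,d)\le0$.

In row $k$ of Tables 1 and 2, an entry $d_\ell\ \tau$ prescribes the move $\tau$ from a state $(k;d,\ell;\tau_0)$. The subscript is omitted when $\ell=0$. The next move is the entry for $d'_{\ell'}$ in row $k-2$.

The target of a move has $\chi=0$ unless another value is shown in brackets. Bracketed entries occur only as first moves.

**Table 1: $p=1$.**

| $k$ | Critical degrees | Further entries |
|---|---|---|
| 5 | | 7₄ (2,2,2,4) |
| 6 | | 9₄ (2,1,2,1); 9₈ (3,0,0,3) |
| 7 | | 15₄ (4,4,1) |
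| 8 | 19 (5,5,5,1) | 16₁₅ (4,3,0,7) |
| 9 | | 21 (5,1,5,1); 21₄ (5,1,1) |
| 10 | 26 (6,1,1) | 24 (4,1,1); 24₈ (5,3,8,1) |
| 11 | 31 (7,3,4); 32 (7,4,1) [−9] | 28₄ (4,3,6) |
| 12 | 35 (7,4,10); 36 (8,4,7) | 33₇ (5,4,9,8); 33₉ (5,4,7,8) |
| 13 | 40 (7,5,11,7); 41 (8,5,7,3) | 39 (7,1,3); 39₅ (6,5,10,11) |
| 14 | 46 (9,4,9,2) [6]; 47 (9,5,8,1) [−15] | 46₂ (9,4,9,4); 43₉ (5,5,10) |
| 15 | 52 (9,4,2); 53 (10,4,1) [−6] | 51 (8,4,5); 48₅ (5,4,9) |
| 16 | 58 (10,5,10,1) [3]; 59 (10,6,10,1) [−24] | 57 (8,6,12,3); 54 (7,1,6,4) |
| 17 | 64 (9,7,13,8); 65 (11,6,11,6) | 61 (7,3,5) |
| 18 | 71 (11,6,16); 72 (12,6,11) | 69 (9,3,3) |
| 19 | 78 (11,6,10); 79 (12,6,5) | 75 (10,1,10) |
| 20 | 85 (12,4,8); 86 (12,5,1) [−12] | 82 (8,5,13) |
| 21 | 93 (12,6,8); 94 (13,6,3) | 90 (11,1,7) |
| 22 | 101 (12,7,8); 102 (14,6,9) | 99 (12,2,4) |
| 23 | 109 (13,6,12); 110 (14,6,7) | 106 (12,1,10) |
| 24 | 118 (14,5,3); 119 (15,5,1) [−6] | 117 (14,4,16); 114 (9,6,15) |
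| 25 | 127 (14,7,11); 128 (16,6,14) | 126 (13,7,17); 123 (12,2,10) |
| 26 | 137 (15,8,12); 138 (17,7,14) | 136 (14,8,19); 133 (12,4,6) |
| 27 | 146 (15,8,18); 147 (16,8,11) | 144 (15,3,14); 141 (11,4,12) |
| 28 | 156 (16,7,15); 157 (17,7,9) | 153 (15,2,14) |
| 29 | 167 (16,10,20); 168 (17,10,11) | 166 (17,5,11); 163 (13,6,15) |
| 30 | 177 (17,7,11); 178 (18,7,5) | 174 (12,9,19) |
| 31 | 189 (19,7,14) | 186 (17,3,4); 183 (14,3,10) |
| 32 | 200 (19,7,10); 201 (20,7,4) | 199 (18,7,16); 196 (13,9,22) |
| 33 | 212 (18,11,15); 213 (20,10,14) | 210 (18,6,8); 207 (14,7,15) |
| 34 | 224 (20,8,7); 225 (21,8,1) [−3] | 222 (18,8,21); 219 (17,3,13) |
| 35 | 236 (20,9,16); 237 (21,9,8) | 232 (17,5,6) |
| 36 | 249 (21,9,15); 250 (22,9,7) | 246 (20,4,17); 243 (16,5,14) |
| 37 | 262 (22,8,12); 263 (23,8,5) | 261 (21,8,19); 258 (16,10,24) |
| 38 | 275 (20,12,16); 276 (22,11,15) | 274 (22,6,13); 271 (18,7,16) |
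| 39 | 289 (23,8,6); 290 (24,8,1) [−6] | 288 (22,8,13); 285 (17,10,16); 282 (18,3,16) |

**Table 2: $p=2$.**

| $k$ | Critical degrees | Further entries |
|---|---|---|
| 3 | | 3 (1,1,1) |
| 5 | 9 (3,3,1) | |
| 6 | | 9₈ (3,2,0,5) |
| 7 | 14 (4,1,1); 15 (5,1,1) | 13 (3,1,1) |
| 8 | | 15₁₁ (4,2,1,4) |
| 9 | 21 (6,2,6); 22 (6,3,1) | |
| 10 | | 22₁₇ (5,2,1,7) |
| 11 | 29 (7,1,5); 30 (7,2,1) [−6] | 27 (5,1,5); 27₄ (5,1,1,5) |
| 12 | | 33₁₁ (8,3,8,2) |
| 13 | 39 (8,4,8); 40 (9,4,5) | 37₄ (6,4,10) |
| 14 | | 42₇ (8,1,9,5); 42₁₀ (8,1,6,5) |
| 15 | 50 (9,4,5,1); 51 (9,5,5,1) [−24] | 48 (7,4,11,7) |
| 16 | 56 (10,4,8,1); 57 (11,4,8,1) [−9] | 55 (9,4,11,4); 52₁₀ (6,4,10) |
| 17 | 62 (10,4,5); 63 (11,4,2) | 60 (8,4,11) |
| 18 | 69 (11,6,14,4) | 66 (9,2,10) |
| 19 | 75 (11,4,10); 76 (12,4,7) | 73 (8,5,12) |
| 20 | 83 (12,5,9); 84 (13,5,5) | 81 (9,6,13) |
| 21 | 90 (12,5,11); 91 (13,5,7) | 88 (9,6,15) |
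| 22 | 98 (13,4,8); 99 (14,4,5) | 97 (12,4,11); 96 (11,4,14) |
| 23 | 107 (14,5,6) [2]; 108 (15,5,3) [−1] | 105 (13,2,6); 102 (10,2,9) |
| 24 | 115 (14,5,8) [1]; 116 (15,5,5) [−2] | 114 (14,3,13); 111 (10,4,12) |
| 25 | 124 (15,4,5); 125 (15,8,16) | 121 (12,4,14) |
| 26 | 133 (14,8,19); 134 (15,8,12) | 132 (15,3,12); 129 (11,4,10) |
| 27 | 143 (16,6,14); 144 (17,6,9) | 141 (13,7,17) |
| 28 | 153 (17,4,1); 154 (17,8,13) | 151 (15,4,7); 148 (12,4,16) |
| 29 | 163 (17,5,3); 164 (18,5,1) [−6] | 162 (16,5,7); 159 (12,6,12) |
| 30 | 174 (17,9,22); 175 (18,9,14) | 171 (15,5,12) |
| 31 | 185 (18,8,16); 186 (19,8,9) | 181 (15,4,8) |
| 32 | 196 (19,6,9); 197 (20,6,4) | 195 (18,6,14); 192 (14,7,21) |
| 33 | 208 (20,7,17); 209 (21,7,11) | 204 (13,10,23) |
| 34 | 220 (20,8,11); 221 (21,8,4) | 217 (16,9,24); 214 (15,4,8) |
| 35 | 232 (21,7,16); 233 (22,7,10) | 228 (15,9,24) |
| 36 | 245 (20,11,15); 246 (22,10,16) | 243 (20,6,10); 240 (16,7,15) |
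| 37 | 257 (21,8,12); 258 (22,8,5) | 256 (20,8,19); 253 (14,11,22) |
| 38 | 271 (22,9,10); 272 (23,9,2) | 270 (21,9,18); 267 (20,4,15); 264 (16,5,12) |
| 39 | 284 (22,9,13); 285 (23,9,5) | 282 (19,10,19); 279 (19,4,18) |

Table 3 covers the remaining critical pairs with $k\le39$, apart from three that are included in Claim 5.1. Its endpoints have $\ell=0$. An asterisk means that $G$ is one point; otherwise $G$ is empty.

**Table 3.**

| $p$ | $(k,d)$ | Successive moves | Values of $\chi$ | Endpoint |
|---|---|---|---|---|
| 1 | (4,7) | (3,1,1) | 4, 2 | (2,3) |
| 1 | (5,9) | (3,3,1), (1,1,1) | 11, 6, 1 | (1,1) |
| 1 | (5,10) | (3,3,1), (2,1,2) | −3, −2, −2 | (1,1)\* |
| 1 | (6,12) | (4,1,1) | 9, 4 | (4,7) |
| 1 | (6,13) | (4,1,1) | −8, −7 | (4,8) |
| 1 | (7,15) | (4,3,1), (2,2,1), (2,1,1) | 12, 7, 7, 1 | (1,1) |
| 1 | (7,16) | (4,3,1), (2,1,1) | −8, −7, −6 | (3,6) |
| 1 | (9,22) | (6,2,1), (4,1,1) | 19, 17, 11 | (5,9) |
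| 1 | (9,23) | (6,2,1), (4,1,1) | −7, −3, −3 | (5,10) |
| 1 | (10,27) | (5,5,2), (3,2,3), (3,2,1), (2,2,1) | −6, −5, −3, −2, −1 | (2,3)\* |
| 2 | (4,7) | (2,2,1) | −3, −3 | (2,3)\* |
| 2 | (6,12) | (4,1,1) | −6, −3 | (4,7) |
| 2 | (8,18) | (5,2,1), (4,1,4,1), (3,0,0,3) | −3, −2, −2, 0 | (2,3) |
| 2 | (10,25) | (6,3,1), (4,1,1) | 12, 11, 10 | (6,11) |
| 2 | (10,26) | (6,3,1), (4,1,1) | −16, −11, −6 | (6,12) |
| 2 | (12,34) | (7,3,1), (4,3,1), (4,2,1), (4,1,3,1), (3,0,1,3) | 11, 4, 1, 1, 1, 0 | (2,3) |
| 2 | (12,35) | (8,2,1), (6,1,1) | −23, −9, −3 | (8,18) |
| 2 | (14,44) | (9,2,1), (7,1,1) | 22, 21, 12 | (10,25) |
| 2 | (14,45) | (9,2,2), (7,1,1) | −18, −16, −16 | (10,26) |

**Lemma 4.1.** *For every critical pair, the state $(k;d,0;\emptyset)$ is good.*

*Proof.* Substitution in (2.1), (2.2) and (L1)–(L4) shows that the moves in the tables are legal.

For example, take $p=1$ and $(k,d)=(31,189)$. The type $(19,7,14)$ satisfies $2a-b=31\le32$. It has $n=121=\chi_1(29,163)/3$, so its target has $\chi=0$. Its size is $18\times8$, and the next move $(13,6,15)$ allows size $23\times16$.

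Rule (L4) needs particular attention only when $R$ has small degree or $\ell$ decreases. Its closest instances are the following.

- For $p=1$, the entry $24_8$ in row $10$ receives at most eight tied lines on $R$ and allows eight.
- For $p=1$, the entry $16_{15}$ in row $8$ receives at most seven tied lines on further lines and allows eight.
- For $p=2$, the entry $22_{17}$ in row $10$ receives six tied lines on further lines and allows eleven.
- For $p=2$, the entry $15_{11}$ in row $8$ receives one tied line on $R$ and allows one.

In every other move that decreases $\ell$, no tied line is assigned to a further line.

Every sequence of moves ends at one of the states treated in Section 5. Theorem 2.3 therefore proves the lemma for $k\le39$.

A critical pair with $k\ge40$ has $|\nu|<\kappa$, so it is admissible. Apply Lemma 3.1 repeatedly. The first move is legal, since the initial frame is empty and $-3j$ lies between $0$ and $3\nu$. The later moves are legal by Lemma 3.2.

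We reach an admissible pair at level $38$ or $39$ whose $\nu$ is a nonnegative integer. These pairs are exactly the further entries in the last two rows of Tables 1 and 2. Their listed types are standard, so Lemma 3.2 applies once more. We then continue through the tables. ∎

### 4.2. Proof of Theorem 0.2

The twisted cubic is $2$-regular, so Fact 1.4 applies. For $d=4$ or $6$, the curve lies on only one surface of degree $k$, so $H^0(E(k)\otimes\mathcal I_C)=0$. Assume now that $d\ge7$, so that $k\ge4$.

Suppose $\chi_p(k,d)\le0$. Let $d^+\le d$ be the smallest degree with this property. By Lemma 4.1, $H^0$ vanishes for a general rational curve of degree $d^+$. Attach $d-d^+$ general lines, each at one point, and smooth the union. Then $H^0$ still vanishes.

Suppose $\chi_p(k,d)>0$. Let $d^-\ge d$ be the largest degree with $\chi_p(k,d^-)\ge0$. Lemma 4.1 covers $d=d^-$, so assume $d<d^-$. The inequality $\chi_0(k-1,d)\le0$ says that
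$$d\ge(k^2+4k+6)/6.$$
In particular, $(k,d^-)$ is neither $(6,11)$ nor $(8,17)$. It was therefore treated by a move, whose target has some degree $d'$ with $\chi_p(k-2,d')\ge0$. This forces $d'<(k^2+4k+6)/6\le d$.

Theorem 2.3 gives an embedded connected forest of degree $d^-$ with $H^1=0$, made of a rational curve of degree at most $d'$ and lines. Remove terminal lines $L$ one at a time until the degree is $d$. Each removal preserves $H^1=0$, because the quotient of the two ideal sheaves is $\mathcal O_L(-1)$ and $H^1(E(k-1)|_L)=0$. Smoothing the remaining curve completes the proof. ∎

## 5. Auxiliary results

It remains to show that the states at which the tables end are good.

**Claim 5.1.** *In the notation of Table 3, the following states are good:*

- *for $p=1$: $(1,1)$, $(2,3)$, $(1,1)^*$, $(2,3)^*$, $(3,6)$ and $(4,8)$;*
- *for $p=2$: $(1,1)$, $(2,3)$, $(2,3)^*$, $(6,11)$ and $(8,17)$.*

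*Proof.* For $(k,d)=(1,1)$, $(2,3)$, $(6,11)$ and $(8,17)$, the curve is $k$-regular by Fact 1.1, so Fact 1.4 applies. As $\chi_2(2,3)=0$, this also gives $H^0=0$ for $(2,3)^*$ when $p=2$.

In the other cases $p=1$, and $H^0$ is the space of linear syzygies among the equations of degree $k$. Either there is just one equation, or $k\ge2$ and there are two without a common factor. So there are no linear syzygies. ∎

**Claim 5.2.** *For $p=1$, the state $(3;3,2;(2,2,2,4))$ is good.*

*Proof.* Here $G$ is a $2\times2$ grid. Let $L_0$ be a general line meeting its two rows, and let $L_1,L_2$ be general lines.

A quadric containing $L_0\cup G$ contains both rows. These quadrics form a net whose general member is smooth, so the lines lying on them form a family of dimension at most three. None of the quadrics therefore contains $L_1$. Hence $G$ imposes independent conditions on the four-dimensional space of quadrics through $L_0\cup L_1$. The same holds for $L_0\cup L_2$ and, by semicontinuity, for $L_1\cup L_2$.

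If $L_i$ has equations $\alpha_i=\beta_i=0$, put $\omega_i=\alpha_i\,d\beta_i-\beta_i\,d\alpha_i$. These three forms are independent away from the quadric through the three lines, and that quadric misses $G$.

The sections $\sum q_i\omega_i$ of $M(3)$, where $q_i$ is a quadric through the two lines other than $L_i$, vanish on all three lines. By the above, they take arbitrary values on $G$. Three skew lines are $3$-regular, so Fact 1.4 now gives $H^1=0$. ∎

The last two claims use the splitting $M|_R\cong\mathcal O_{\mathbb P^1}(-1)^3$ on a twisted cubic $R$. They also use a consequence of (1.1). Suppose two lines transverse to $Q$ cross at a point of $Q$ and carry an embedded point there. Then the trace on $Q$ is a double point, and the residual is the reduced pair of lines.

**Claim 5.3.** *For $p=1$, the state $(4;6,5;\emptyset)$ is good.*

*Proof.* This concerns six general lines and is a case of [I1]; we give a direct argument. Put two of the lines in $Q$, with total class $(2,0)$. Specialize the other four to a quadrilateral with embedded points at its vertices. Choose the vertices to be general points of a twisted cubic $R\subset Q$ of class $(1,2)$.

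The residual quadrilateral is a complete intersection of two quadrics, so it has no linear syzygy.

On $Q$, we must consider sections of $M(2,4)$ vanishing at four double points. On $R$ they are sections of $\mathcal O_{\mathbb P^1}(7)^3$ with eight zeros, so they vanish. After division by the equation of $R$, they restrict to sections of $\mathcal O_{\mathbb P^1}(3)^3$ with four zeros, so they vanish again. What remains is $H^0(M|_Q)=0$. ∎

**Claim 5.4.** *For $p=2$, the state $(4;4,3;(3,2,0,5))$ is good.*

*Proof.* We have four lines and a grid $G$ with three rows and two columns. Choose a twisted cubic $R\subset Q$ that meets each row once and each column twice. Require it to contain two points of $G$ in one column, and the point in the third row of the other column.

Specialize one line to a general column $L$. Specialize the others to the chain $P_1P_2\cup P_2P_3\cup P_3P_4$, with embedded points at $P_2$ and $P_3$, where the $P_i$ are general on $R$.

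The residual is the reduced chain. A section of $E(2)=T_{\mathbb P^3}$ vanishing on a connected nondegenerate curve is zero.

On $Q$, we must consider $E(4)|_Q(-L)$, whose restriction to $R$ is $\mathcal O_{\mathbb P^1}(8)^3$. The points of the trace cut a divisor of degree $3+1+2+2+1=9$ on $R$. So every section in question vanishes on $R$.

What remains is a section of $T_{\mathbb P^3}|_Q$ vanishing at $P_2$, $P_3$ and the other three points of $G$. It extends to a vector field on $\mathbb P^3$. These five points are in linear general position, so the field is zero. ∎
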